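\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dto}{\downarrow}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\begin{document}

\title{\bf Ratios of Ordered Poisson Points and Regular Variation: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, elementary proofs of the limit theorem of Ipsen, Maller and Resnick for ratios of ordered Poisson points, and of its converse. Both come from one identity between events and one joint density. The limit law, including its negative binomial component, is read off from a single integral. The converse follows once a certain probability is recognised as the volume of a growing set.
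\end{abstract}

\section{Introduction}\label{s1}

\cite{KeveiMason2014} showed that the ratio of two consecutive ordered points of a Poisson process has a small time limit in distribution exactly when the tail of the intensity measure is regularly, slowly or rapidly varying at $0$. \cite*{IMR}, referred to below as IMR, went on to treat all the ratios together. Their Theorem 3.1 gives the limit of the point process of ratios under regular variation, in terms of a beta mixture of i.i.d.\ samples and the negative binomial process of \cite{Gregoire1984}. Their Theorem 5.1 is the converse: convergence of any one ratio, of consecutive points or not, forces one of the three kinds of variation.

The purpose of this note is to prove both theorems more simply and in the same generality. The intensity measure may have atoms and gaps, and need not be a L\'evy measure. Beyond basic facts about Poisson processes and integration, the only result we quote is the Weierstrass approximation theorem. From the theory of regular variation we need just the definition.

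Section \ref{s2} fixes the notation and records the two formulae on which everything rests. The limit theorem is proved in Section \ref{s3}, where one integral yields the laws of the large and the small ratios, their independence, and the untrimmed case. Section \ref{s4} deals with the boundary indices, and with the functions at which the Laplace functionals converge. The converse is proved in Section \ref{s5}. The saving is greatest there: the bounded variation estimates, the subsequence arguments and the analysis of the jumps of the tail function, all used previously, are no longer needed. Section \ref{s6} compares the proofs with their predecessors. Our two theorems carry the same numbers as in IMR.

\section{Poisson Point Processes and Two Basic Formulae}\label{s2}

Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Throughout, $\Pi$ is a Borel measure on $(0,\infty)$ whose tail $\pibar(s)=\Pi\{(s,\infty)\}$ is finite for $s>0$ and satisfies $\pibar(0+)=\infty$. For $0\le\alpha\le\infty$, the notation $\pibar\in RV_0(-\alpha)$ means that
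\[
\lim_{s\dto0}\frac{\pibar(xs)}{\pibar(s)}=x^{-\alpha}\quad\text{for all } x>1,
\]
with $x^{-\infty}=0$. The corresponding limits for $x<1$ follow by taking reciprocals. The cases $\alpha=0$ and $\alpha=\infty$ are slow and rapid variation at $0$.

The inverse $Q(z)=\inf\{s>0:\pibar(s)\le z\}$, $z>0$, is positive, finite and nonincreasing, and tends to $0$ as $z\to\infty$. Since $\pibar$ is right-continuous,
\begin{equation}\label{inv}
Q(z)>s\iff z<\pibar(s),\qquad s,z>0.
\end{equation}
Let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of i.i.d.\ unit exponential random variables, that is, the points of a unit rate Poisson process. By \eqref{inv}, the map $y\mapsto Q(y/t)$ carries Lebesgue measure on $(0,\infty)$ to $t\Pi$. So the points of a Poisson process with intensity measure $t\Pi$, listed in decreasing order with multiplicity, may be taken to be
\begin{equation}\label{rep}
\Delta_t^{(i)}=Q(\Gamma_i/t),\qquad i\in\N,\ t>0.
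\end{equation}
This construction is classical; see \cite{FK1972} and \cite*{LWZ1981}.

Fix $r\in\N_0$ and $n\in\N$, and put
\[
m=r+n,\qquad R_i(t)=\frac{\Delta_t^{(i)}}{\Delta_t^{(m)}},\qquad
U_i=\frac{\Gamma_i}{\Gamma_m},\qquad h_x(z)=\frac{\pibar(xQ(z))}{z}.
\]
Our first formula is \eqref{inv} with $z=\Gamma_i/t$ and $s=xQ(\Gamma_m/t)$:
\begin{equation}\label{key}
R_i(t)>x\iff U_i<h_x(\Gamma_m/t),\qquad i\in\N,\ x,t>0.
\end{equation}
It holds whether or not there are ties. For the second, start from the density $e^{-y_m}$ of $(\Gamma_1,\ldots,\Gamma_m)$ on $\{0<y_1<\cdots<y_m\}$, and substitute $y_m=y$ and $y_i=yu_i$ for $i<m$. This gives
\begin{equation}\label{dens}
\PP\big((U_1,\ldots,U_{m-1})\in\rmd u,\ \Gamma_m\in\rmd y\big)=y^{m-1}e^{-y}\,\rmd u\,\rmd y,\qquad u\in S,\ y>0,
\end{equation}
where $S=\{0<u_1<\cdots<u_{m-1}<1\}$. (For $m=1$, regard $S$ as a single point of mass $1$.) In words, $U_1,\ldots,U_{m-1}$ are distributed as an ordered uniform sample on $(0,1)$, independently of $\Gamma_m$.

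For $r\ge1$, let $B_{r,n}$ be a Beta$(r,n)$ random variable, with density
\[
\frac{(m-1)!}{(r-1)!\,(n-1)!}\,s^{r-1}(1-s)^{n-1},\qquad 0<s<1.
\]
Set $B_{0,n}=0$. Finally, recall that the points $X_i$ of a Poisson process with intensity measure $\mu$ satisfy
\begin{equation}\label{pgf}
\EE\prod_i g(X_i)=\exp\Big(-\int(1-g)\,\rmd\mu\Big)\quad\text{for measurable } 0\le g\le1.
\end{equation}

\section{Ratios of Ordered Points}\label{s3}

The object of study is the point process
\[
\DD_t^{(r,m)}=\sum_{i>r}\delta_{R_i(t)},
\]
obtained by discarding the $r$ largest points and dividing the others by the $m$th largest. To describe its limit, take $0<\alpha<\infty$ and let
\[
\Lambda(\rmd x)=\alpha x^{-\alpha-1}\rmd x\quad(x>0),\qquad \BB^{(m)}=\sum_{i>m}\delta_{U_i^{-1/\alpha}}.
\]
For $0\le u<1$, let $J(u)$ have distribution $\Lambda(\rmd x)\mathbf 1_{\{1<x<1/u\}}/(1-u^\alpha)$, where $1/0=\infty$, and write $L=J(0)$. For $f$ in the class $\cF_+$ of nonnegative measurable functions on $(0,\infty)$, put
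\[
\Phi_f(u)=\EE e^{-f(J(u))},\qquad \psi_f=\int_0^1\big(1-e^{-f(x)}\big)\Lambda(\rmd x)\in[0,\infty].
\]
The negative binomial process $\mathcal{BN}(m,\Lambda\mathbf 1_{(0,1)})$ of \cite{Gregoire1984} is, by definition, the point process with Laplace functional $(1+\psi_f)^{-m}$.

Call $f\in\cF_+$ a \emph{test function} if it vanishes near $0$ and is continuous at Lebesgue almost every point. This includes the continuous $f\in\cF_+$ of compact support, which define the vague topology on the space $M_p(0,\infty)$ of point measures.

\begin{theorem}\label{direct}
Let $\pibar\in RV_0(-\alpha)$ with $0<\alpha<\infty$, and let $r\in\N_0$, $n\in\N$, $m=r+n$.

{\rm (i)} As $t\dto0$,
\begin{equation}\label{lim}
\DD_t^{(r,m)}\longrightarrow\DD^{(r,m)}:=\sum_{r<i<m}\delta_{U_i^{-1/\alpha}}+\delta_1+\BB^{(m)}
\end{equation}
in $M_p(0,\infty)$, almost surely under \eqref{rep} and hence in distribution. The three summands are independent, $\BB^{(m)}$ is $\mathcal{BN}(m,\Lambda\mathbf 1_{(0,1)})$, and for every $f\in\cF_+$,
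\begin{equation}\label{lap}
\EE e^{-\DD^{(r,m)}(f)}=\EE\big[\Phi_f(B_{r,n}^{1/\alpha})^{n-1}\big]\;e^{-f(1)}\;(1+\psi_f)^{-m}.
\end{equation}

{\rm (ii)} At every test function $f$, the Laplace functional of $\DD_t^{(r,m)}$ converges to \eqref{lap}. In particular, for $r=0$,
\[
\lim_{t\dto0}\EE e^{-\DD_t^{(0,n)}(f)}=\big(\EE e^{-f(L)}\big)^{n-1}\,e^{-f(1)}\,\EE e^{-\BB^{(n)}(f)}.
\]
\end{theorem}

\medskip\noindent{\bf Proof of Theorem \ref{direct}:}\
\emph{Convergence.} For $0<\lambda<1$, \eqref{inv} gives $\pibar(Q(z))\le z<\pibar(\lambda Q(z))$. Divide by $\pibar(xQ(z))$, and let $z\to\infty$ and then $\lambda\uparrow1$, to get
\begin{equation}\label{hlim}
\lim_{z\to\infty}h_x(z)=x^{-\alpha},\qquad x>0.
\end{equation}
So by \eqref{key}, as $t\dto0$, the inequality $R_i(t)>x$ is eventually true if $x<U_i^{-1/\alpha}$ and eventually false if $x>U_i^{-1/\alpha}$. That is, $R_i(t)\to U_i^{-1/\alpha}$ for every $i$.

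If $f$ vanishes on $(0,\varepsilon)$, choose $k$ with $U_k^{-1/\alpha}<\varepsilon$. For small $t$ we have $R_k(t)<\varepsilon$, so only indices $i<k$ contribute to $\DD_t^{(r,m)}(f)$. Since $R_m(t)=1$, it follows that $\DD_t^{(r,m)}(f)\to\DD^{(r,m)}(f)$ provided $f$ is continuous at the points $U_i^{-1/\alpha}$, $i\ne m$. This proves \eqref{lim}. These points have densities, so the proviso holds almost surely for each test function. Thus (ii) will follow from \eqref{lap} by bounded convergence.

\smallskip
\emph{The limit law.} For $f\in\cF_+$ put $g(u)=\exp(-f(u^{-1/\alpha}))$, so that
\[
e^{-\DD^{(r,m)}(f)}=\prod_{i>r}g(U_i),\qquad \int_1^\infty(1-g)=\psi_f,\qquad \int_s^1g=(1-s)\Phi_f(s^{1/\alpha}).
\]
Given $\Gamma_1,\ldots,\Gamma_m$, the points $U_i=1+(\Gamma_i-\Gamma_m)/\Gamma_m$, $i>m$, form a Poisson process of rate $\Gamma_m$ on $(1,\infty)$. By \eqref{pgf}, their part of the product has conditional mean $e^{-\Gamma_m\psi_f}$. Hence, by \eqref{dens},
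\begin{equation}\label{one}
\EE e^{-\DD^{(r,m)}(f)}
=\bigg((m-1)!\int_S\prod_{r<i<m}g(u_i)\,\rmd u\bigg)\;g(1)\;\int_0^\infty\frac{y^{m-1}e^{-(1+\psi_f)y}}{(m-1)!}\,\rmd y.
\end{equation}
The last integral equals $(1+\psi_f)^{-m}$. If $r=0$, the first factor is $(\int_0^1g)^{n-1}=\Phi_f(0)^{n-1}$, by symmetry. If $r\ge1$, fix $u_r=s$ and use the same symmetry on either side of $s$. The first factor is then
\[
(m-1)!\int_0^1\frac{s^{r-1}}{(r-1)!}\,\frac{(\int_s^1g)^{n-1}}{(n-1)!}\,\rmd s=\EE\big[\Phi_f(B_{r,n}^{1/\alpha})^{n-1}\big].
\]
This proves \eqref{lap}. Its three factors depend only on the restrictions of $f$ to $(1,\infty)$, $\{1\}$ and $(0,1)$ respectively, and each equals $1$ when its restriction vanishes. They are therefore the Laplace functionals of the three summands in \eqref{lim}, and the summands are independent. \halmos

\begin{remark}
Two points of interpretation arise in matching this with the statement in IMR.

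(i) The first factor of \eqref{lap} is printed there as $\EE(e^{-f(J(B_{r,n}^{1/\alpha}))})^{n-1}$. As their proof makes clear, the power is taken before averaging over $B_{r,n}$, which is what \eqref{lap} says.

(ii) For $r=0$, IMR express weak convergence as convergence of Laplace functionals, under a blanket assumption $f\in\cF_+$. The formula for the Laplace functional of the limit does hold on all of $\cF_+$, by \eqref{lap}. The convergence has to be understood for test functions: Proposition \ref{examples} shows that it is false for arbitrary $f\in\cF_+$.
\end{remark}

\section{Special Cases and Further Results}\label{s4}

We now turn to the single ratio $R_r(t)=\Delta_t^{(r)}/\Delta_t^{(r+n)}$, where $r,n\in\N$. Let
\[
I(c)=\PP(U_r<c)=\PP(B_{r,n}<c),\qquad 0\le c\le1.
\]
This is the probability that at least $r$ of $m-1$ independent uniform variables on $(0,1)$ fall below $c$. The function $I$ is a continuous, strictly increasing bijection of $[0,1]$. For $x>1$ we have $0\le h_x\le1$, because $\pibar(Q(z))\le z$. So \eqref{key} and \eqref{dens} give, with no assumption of regular variation,
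\begin{equation}\label{tail}
\PP(R_r(t)>x)=\EE\,I\big(h_x(\Gamma_m/t)\big),\qquad x>1,\ t>0.
\end{equation}
Only this formula is used in Section \ref{s5}. The next two propositions are complements to Theorem \ref{direct}.

\begin{proposition}[A single ratio]\label{single}
Let $\pibar\in RV_0(-\alpha)$ and $r,n\in\N$. As $t\dto0$, $R_r(t)$ converges in distribution on $[1,\infty]$ to $B_{r,n}^{-1/\alpha}$ if $0<\alpha<\infty$, to $\infty$ if $\alpha=0$, and to $1$ if $\alpha=\infty$.
\end{proposition}

\medskip\noindent{\bf Proof of Proposition \ref{single}:}\
Take $x>1$. The proof of \eqref{hlim} applies also when $\alpha=0$. When $\alpha=\infty$ we have $h_x(z)\le\pibar(xQ(z))/\pibar(Q(z))\to0$. In every case, then, \eqref{tail} tends to $I(x^{-\alpha})$. \halmos

\begin{proposition}[Test functions]\label{examples}
For every $r\in\N_0$ and $n\in\N$, Theorem \ref{direct}{\rm (ii)} becomes false if either of the two conditions defining a test function is omitted.
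\end{proposition}

\medskip\noindent{\bf Proof of Proposition \ref{examples}:}\
Both examples have $\alpha=1$.

Let $\Pi=\sum_{k\ge1}(\delta_{1/k}+2^{-k}\delta_k)$, and let $f$ be the indicator of the irrational numbers in $(1/2,1)$. All the ratios are rational, so $\EE e^{-\DD_t^{(r,m)}(f)}=1$, whereas \eqref{lap} equals $(2-e^{-1})^{-m}$.

Next let $\Pi(\rmd x)=x^{-2}(1+\log^2x)\,\rmd x$, and take the continuous function $f(x)=x/(1+\log^2x)$. Then $\psi_f<\infty$, so \eqref{lap} is positive. But $\int_0^1(1-e^{-f})\,\rmd\Pi=\infty$, so $\sum_if(\Delta_t^{(i)})=\infty$ a.s., by \eqref{pgf}. Since $f(cx)\sim cf(x)$ as $x\dto0$ for each $c>0$, also $\DD_t^{(r,m)}(f)=\infty$ a.s., for every $t>0$. \halmos

\section{Converse Results}\label{s5}

The limits in Proposition \ref{single} are the only possible ones, and they arise only in the way described there.

\begin{theorem}\label{converse}
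Let $r,n\in\N$, and assume $\Delta_t^{(r)}/\Delta_t^{(r+n)}\todr Y$ as $t\dto0$, where $Y$ takes values in $[1,\infty]$. Then $\pibar\in RV_0(-\alpha)$ for some $\alpha\in[0,\infty]$, and exactly one of the following occurs:

{\rm (i)} $\PP(1<Y<\infty)>0$; then $0<\alpha<\infty$ and $Y\eqdr B_{r,n}^{-1/\alpha}$.

{\rm (ii)} $Y=1$ a.s.; then $\pibar$ is rapidly varying at $0$.

{\rm (iii)} $Y=\infty$ a.s.; then $\pibar$ is slowly varying at $0$.
\end{theorem}

\medskip\noindent{\bf Proof of Theorem \ref{converse}:}\
Fix $x>1$ which is not an atom of $Y$, and put $p=\PP(Y>x)$ and $b(z)=I(h_x(z))\in[0,1]$. By \eqref{tail},
\begin{equation}\label{mean}
\lim_{t\dto0}\EE\,b(\Gamma_m/t)=p.
\end{equation}
Rescaling the unit cube in the description of $I$ shows that
\begin{equation}\label{vol}
z^{m-1}b(z)=\mathrm{vol}\big\{v\in(0,z)^{m-1}:\ v_j<\pibar(xQ(z))\text{ for at least $r$ indices } j\big\}.
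\end{equation}
This set grows with $z$. Hence \emph{$z^{m-1}b(z)$ is nondecreasing}.

\smallskip
\emph{Step 1: $b(z)\to p$ as $z\to\infty$.} We use the polynomial argument of \cite{Karamata1930} to show that, for all bounded measurable $\varphi$,
\begin{equation}\label{weak}
\lim_{z\to\infty}\int_0^\infty\big(b(zy)-p\big)\varphi(y)\,y^{m-1}e^{-y}\,\rmd y=0.
\end{equation}
For $\varphi(y)=e^{-ky}$, $k\in\N_0$, this is \eqref{mean} with $t=(k+1)/z$. Polynomials in $e^{-y}$ are dense in $L^1(y^{m-1}e^{-y}\rmd y)$, since by the Weierstrass theorem polynomials are dense in $L^1$ of any finite Borel measure on $[0,1]$. As $|b-p|\le1$, \eqref{weak} follows.

In particular, the average of $b(zy)$ over $y$ in any interval $[y_1,y_2]$, $0<y_1<y_2<\infty$, tends to $p$. For $\lambda>1$, the monotonicity above gives
\[
b(z)\le\lambda^{m-1}b(zy)\quad(1\le y\le\lambda),\qquad
b(z)\ge\lambda^{1-m}b(zy)\quad(1/\lambda\le y\le1).
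\]
Average over $y$, and let $z\to\infty$ and then $\lambda\dto1$. We obtain $b(z)\to p$, and therefore $h_x(z)\to I^{-1}(p)$.

\smallskip
\emph{Step 2: from $h_x$ to $\pibar$.} For small $s$ put $z=\pibar(s)>1$. By \eqref{inv}, $Q(z)\le s<Q(z-1)$, so
\begin{equation}\label{sandwich}
(z-1)\,h_x(z-1)\le\pibar(xs)\le z\,h_x(z).
\end{equation}
Divide by $z$, which tends to infinity as $s\dto0$, to get
\begin{equation}\label{c}
c(x):=\lim_{s\dto0}\frac{\pibar(xs)}{\pibar(s)}=I^{-1}\big(\PP(Y>x)\big).
\end{equation}

\smallskip
\emph{Step 3: $c$ is a power.} If the limit defining $c$ exists at $x_1$ and at $x_2$, then it exists at $x_1x_2$ and equals $c(x_1)c(x_2)$. Since $Y$ has at most countably many atoms, every $x>1$ is a product of two non-atoms greater than $1$. So $c$ is defined and multiplicative on all of $(1,\infty)$, and it is nonincreasing with values in $[0,1]$. Thus $c(e^q)=c(e)^q$ for rational $q>0$, and by monotonicity for all $q>0$. This says that $\pibar\in RV_0(-\alpha)$, with $\alpha=-\log c(e)\in[0,\infty]$.

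Finally, \eqref{c} gives $\PP(Y>x)=I(x^{-\alpha})$ for all but countably many $x>1$. The cases $0<\alpha<\infty$, $\alpha=\infty$ and $\alpha=0$ are therefore (i), (ii) and (iii). \halmos

\section{Related Results: Earlier Proofs and Order Statistics}\label{s6}

We end by setting out what is borrowed and what has been removed.

The proof of Theorem \ref{direct} in IMR was already fairly short, and we keep its idea of working pathwise under \eqref{rep}, which \cite{KeveiMason2014} also use. Conditioning on $\Gamma_m$ to obtain the negative binomial factor is likewise in IMR. Versions of that calculation appear in \cite{KeveiMason2014}, \citet[Prop.~2.1]{IM} and \cite{CZ}, and results of the same kind for stable subordinators go back to \citet[Lemma 24]{PY1997}. IMR quote the inversion theorem for regularly varying functions, argue separately for independence by beta--gamma algebra, condition a second time, on $\Gamma_r/\Gamma_m$, to handle the large ratios, and leave $r=0$ to a parallel argument. Here \eqref{key} and \eqref{hlim} replace the first of these steps, and the integral \eqref{one} replaces the other three. We have also written out the passage from the individual ratios to vague convergence.

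For Theorem \ref{converse}, IMR reach a formula equivalent to \eqref{tail} by transforming a double integral, and apply Karamata's Tauberian theorem to a primitive of $z^{m-1}b(z)$. Because $b$ need not be monotone, they then prove that it is locally of bounded variation and appeal twice to Helly's theorem. The observation \eqref{vol}, that $z^{m-1}b(z)$ is itself monotone, makes those steps unnecessary. Given \eqref{vol}, our Step 1 is a special case of the classical Tauberian theorem for monotone densities \citep[Sect.~XIII.5]{Feller}; we included its proof to show how little is involved.

To pass from the convergence of $h_x$ to regular variation, IMR rely on \cite{KeveiMason2014}. That argument shows that the jumps of $\pibar$ are asymptotically negligible, constructs an auxiliary sequence of points of decrease, and applies a sequential criterion for regular variation from \citet*[Sect.~1.10]{BGT}. Rapid variation is a separate case. Here the inequality \eqref{sandwich} covers all cases at once. Inequalities of this type are a standard tool in inverting monotone functions, and Step 3 is the usual multiplicativity argument \citep[Sect.~VIII.8]{Feller}.

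There is a parallel literature on ratios of upper order statistics of i.i.d.\ samples. Limit laws were found by \cite{AB1960}, and \cite{SS1975} proved a converse by Wiener's Tauberian theory. Later treatments include \cite{LS2002}, who start from Karamata's theorems, and \cite{TV2002}. Those papers concern a different model, and our comparisons refer only to the Poisson setting.

\end{document}
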